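\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Characterisations of stochastic maximal regularity]
{Necessary and sufficient conditions for stochastic maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

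\begin{document}

\begin{abstract}
We characterise stochastic maximal $L^p$-regularity on UMD spaces of type $2$ that satisfy the stochastic convolution condition $(S_p)$, such as $L^q$ for $p>2$ and $q\in[2,\infty)$. The estimate for $A^{1/2}U$ holds if and only if $A$ satisfies a single square function estimate. In the complex interpolation scale, stochastic and deterministic maximal regularity are equivalent. No $H^\infty$-calculus is assumed, and condition $(S_p)$ cannot be weakened in either result.

We show that $(S_p)$ is equivalent to a Hardy--Littlewood inequality for quadratic forms, and we verify it for noncommutative $L^q$-spaces. Finally, we settle the endpoint cases for the Laplacian on $L^q(\R^d;X)$, and we construct an $R$-sectorial operator on $\ell^1$ without maximal regularity.
\end{abstract}

\maketitle

\section{Introduction}

The linear theory of parabolic equations rests on two a priori estimates. Let $-A$ generate a bounded analytic semigroup on a Banach space $X$. Maximal $L^p$-regularity is the estimate $\|Au\|_{L^p(I;X)}\lesssim\|f\|_{L^p(I;X)}$ for the solution of $u'+Au=f$, $u(0)=0$. Its stochastic counterpart concerns
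\begin{equation}\label{eq:SEE}
 \dd U+AU\dd t=F\dd t+G\dd W,\qquad U(0)=0,
\end{equation}
and comes in two forms. The first, which we call \emph{stochastic maximal $L^p$-regularity} as in \cite{LNVW}, asks that for $F=0$,
\begin{equation}\label{eq:SMR}
 \|A^{1/2}U\|_{L^p(\Omega\times I;X)}\lesssim\|G\|_{L^p(\Omega\times I;X)}.
\end{equation}
The second, on which the nonlinear theory in \cite{AVsurvey} is built, measures $G$ in the complex interpolation space $X_{1/2}=[X,\Dom(A)]_{1/2}$:
\begin{equation}\label{eq:mixed}
 \|U\|_{L^p(\Omega\times I;\Dom(A))}\lesssim\|F\|_{L^p(\Omega\times I;X)}+\|G\|_{L^p(\Omega\times I;X_{1/2})}.
\end{equation}

On UMD spaces, Weis \cite{Weis} characterised the deterministic estimate by $R$-sectoriality. In the stochastic case there is a gap between the known sufficient and necessary conditions. Van Neerven, Veraar and Weis \cite{NVW-SMR,NVW-survey} proved both stochastic estimates for operators with a bounded $H^\infty$-calculus of angle $<\pi/2$. They assume that $X$ is a UMD space of type $2$ satisfying an $R$-boundedness condition $(S_p)$ for stochastic convolutions. Agresti and Veraar \cite{AV19} showed that \eqref{eq:SMR} forces a square function estimate. Characterisations are known in Hilbert spaces; see \cite{AV19} and \cite[Theorem 3.13]{AVsurvey}. Finding a necessary and sufficient condition in Banach spaces is Problem 2 of \cite{AVsurvey}.

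Recently Lorist, van Neerven, Veraar and Weis \cite{LNVW} showed that the $H^\infty$-calculus alone is not sufficient. They also proved that $(S_p)$ is equivalent to \eqref{eq:SMR} for two particular operators, a diagonal multiplier and the Laplacian, and they point out that an operator-theoretic characterisation is still missing.

We give such a characterisation for both estimates. If $X$ satisfies $(S_p)$, then for every $A$,
\[
 \eqref{eq:SMR}\text{ holds}\quad\Longleftrightarrow\quad
 \|t\mapsto A^{1/2}e^{-tA}x\|_{\gamma(I;X)}\lesssim\|x\|;
\]
see Theorem \ref{thm:SFE}. On bounded intervals we also have
\[
 \eqref{eq:mixed}\text{ holds}\quad\Longleftrightarrow\quad
 1+A\text{ is $R$-sectorial of angle}<\tfrac\pi2;
\]
see Theorem \ref{thm:mixed}, which includes fractional regularity in time. Thus the stochastic part of \eqref{eq:mixed} follows from its deterministic part. For time-independent operators this answers \cite[Problem 2]{AVsurvey} on all spaces with $(S_p)$. The two criteria are independent: on $L^q$, $q>2$, there is an operator that satisfies \eqref{eq:SMR} but is not $R$-sectorial; see Proposition \ref{prop:noMR}.

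The geometric hypothesis is optimal, and it has an intrinsic description. Let $1/r+2/p=1$. In Theorem \ref{thm:main} we prove that the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=*]
\item $X$ satisfies $(S_p)$;
\item the Hardy--Littlewood maximal operator for quadratic forms on $X$ is bounded on $L^r$;
\item the first criterion is valid on all closed subspaces of $L^p(0,1;X)$;
\item the second criterion is valid on all closed subspaces of $L^p(0,1;X)$.
\end{enumerate}
For Banach lattices, a link between $(S_p)$ and the lattice maximal function was found in \cite{NVW-Rbounded}. Quadratic forms take the place of the lattice structure, and this lets us verify $(S_p)$ for noncommutative $L^q$-spaces; see Corollary \ref{cor:nc}. Without $(S_p)$ we still obtain a necessary and sufficient condition for \eqref{eq:SMR}, but a less explicit one: a bound for a deterministic Lyapunov equation; see Proposition \ref{prop:Lyap}.

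\medskip

We also address two questions left open in \cite{LNVW}. Theorem \ref{thm:Laplace} classifies stochastic maximal regularity of the Laplacian on $L^q(\R^d;X)$ for all $p,q\in[2,\infty)$. Theorem \ref{thm:l1} gives $R$-sectorial operators on $\ell^1$ and $L^1$ without maximal $L^p$-regularity.

Section \ref{sec:prelim} collects definitions and the results that we quote. Section \ref{sec:forms} treats the geometry of $(S_p)$, Section \ref{sec:char} contains the characterisations, and Section \ref{sec:examples} the endpoint cases and examples.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are complex and non-zero, and our terminology follows \cite{HNVW1,HNVW2,HNVW3}. We write $(\eps_j)$ for a complex Rademacher (Steinhaus) sequence and $(\gamma_j)$ for a complex Gaussian sequence. The operator $A$ is densely defined, injective and sectorial of angle $<\pi/2$. We put
\[
 S(t):=e^{-tA},\qquad K(t):=A^{1/2}S(t),\qquad I:=(0,T),\quad 0<T\le\infty .
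\]
A \emph{step function} is constant on each of finitely many bounded intervals and vanishes elsewhere.

\subsection{Deterministic maximal regularity}
The operator $A$ has \emph{maximal $L^p$-regularity on $I$} if $f\mapsto A(S*f)$ is bounded on $L^p(I;X)$. Let $X$ be UMD, $p\in(1,\infty)$ and $T<\infty$. Then this property is equivalent to $R$-sectoriality of $1+A$ with angle $<\pi/2$. If $0\in\varrho(A)$, one may replace $1+A$ by $A$ and allow $T=\infty$. See \cite{Weis} and \cite[Chapter 17]{HNVW3}.

\subsection{Stochastic maximal regularity}
Except in Subsection \ref{ss:l1}, \emph{$X$ is a UMD space with type $2$}, and
\[
 p\in[2,\infty),\qquad r\in(1,\infty],\qquad \frac1r+\frac2p=1 .
\]
For a finite sequence in $X$, let $\|(x_j)\|_\gamma^2:=\E\|\sum_j\gamma_jx_j\|^2$. Since $X$ has finite cotype, this is comparable to $\E\|\sum_j\eps_jx_j\|^2$. Let $\tau$ be the least constant with $\|(x_j)\|_\gamma^2\le\tau^2\sum_j\|x_j\|^2$. For a $\sigma$-finite measure space $(E,\mu)$ we have
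\begin{equation}\label{eq:type2}
 \|f\|_{\gamma(E;X)}\le\tau\|f\|_{L^2(E;X)} .
\end{equation}
We also use \emph{covariance domination}: if $\|\langle f,x^*\rangle\|_{2}\le\|\langle g,x^*\rangle\|_{2}$ for all $x^*\in X^*$, then $\|f\|_\gamma\le\|g\|_\gamma$. These facts are in \cite[Chapters 6, 7 and 9]{HNVW2}.

Let $W$ be a real Brownian motion. The data in \eqref{eq:SEE} are progressively measurable, and $U$ is the mild solution. The It\^o isomorphism states that $\E\|\int_I\Phi\dd W\|^p\eqsim\E\|\Phi\|^p_{\gamma(I;X)}$; see \cite{NVW-survey}. It implies that \eqref{eq:SMR} holds if and only if
\begin{equation}\label{eq:SMRgamma}
 \Big(\int_I\|s\mapsto K(t-s)G(s)\|^p_{\gamma(0,t;X)}\dd t\Big)^{1/p}\le C\|G\|_{L^p(I;X)}
\end{equation}
for all step functions $G:I\to\Dom(A)$; see \cite[Section 3]{AV19}. The argument given there also shows that \eqref{eq:SMR} and \eqref{eq:mixed} carry over to cylindrical Brownian motions.

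We say that $A$ satisfies the \emph{square function estimate on $I$} if
\begin{equation}\label{eq:SFE}
 \|t\mapsto K(t)x\|_{\gamma(I;X)}\le M\|x\|,\qquad x\in X.
\end{equation}
As $X$ does not contain $c_0$, it suffices to have this bound uniformly on compact subintervals of $I$.

\subsection{Condition \texorpdfstring{$(S_p)$}{(Sp)}}
For $\delta>0$, let $h_\delta:=\delta^{-1/2}\1_{(0,\delta)}$ and
\[
 (N_\delta f)(t):=[s\mapsto h_\delta(t-s)f(s)].
\]
The space $X$ satisfies \emph{condition $(S_p)$} if $\{N_\delta:\delta>0\}$ is $R$-bounded from $L^p(\R_+;X)$ to $L^p(\R_+;\gamma(\R_+;X))$. By \cite[Lemma 4.2]{LNVW}, this is the same as $R$-boundedness of the stochastic convolutions with kernels $h_\delta$. It holds for $X=L^q$ when $p>2$ and $q\in[2,\infty)$ \cite{NVW-SMR}. By Fubini's theorem it passes from $X$ to closed subspaces of $L^p(0,1;X)$.

Let $\Rad^p(X)$ be the closed span of the functions $\eps_jx$, $j\ge1$, $x\in X$, in $L^p(0,1;X)$. Let $B$ be the operator $\sum_j\eps_jx_j\mapsto\sum_j2^j\eps_jx_j$ on this space. We quote Corollary 4.8, Proposition 4.11 and Theorems 4.9, 4.12 and 4.15 of \cite{LNVW}.

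\begin{theorem}[\cite{LNVW}]\label{thm:LNVW}\
\begin{enumerate}[label={\rm(\arabic*)}, leftmargin=*]
\item\label{it:extrap} If $(S_p)$ holds for some $p\in[2,\infty)$, then it holds for all $p\in(2,\infty)$. Condition $(S_2)$ holds if and only if $X$ is isomorphic to a Hilbert space.
\item\label{it:Rad} The operator $B$ has a bounded $H^\infty$-calculus of angle $0$. It has stochastic maximal $L^p$-regularity on $I$ if and only if $X$ satisfies $(S_p)$.
\item\label{it:Lap} For $p,q\in(2,\infty)$, the operator $-\Delta$ on $L^q(\R^d;X)$ has stochastic maximal $L^p$-regularity on $I$ if and only if $X$ satisfies $(S_p)$.
\end{enumerate}
\end{theorem}

\section{Condition \texorpdfstring{$(S_p)$}{(Sp)} and a maximal inequality for quadratic forms}\label{sec:forms}

In a space of type $2$, $\gamma$-norms can be computed by testing against Hilbertian seminorms. We first make this precise. We then use it to turn $(S_p)$ into a maximal inequality, and we check the resulting condition for noncommutative $L^q$-spaces.

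\subsection{Quadratic forms}
Let $\cQ(X)$ be the cone of all functions $Q(x)=\|Cx\|_H^2$, where $C$ is a bounded operator from $X$ into some Hilbert space $H$. We order it pointwise and put $\|Q\|:=\sup_{\|x\|\le1}Q(x)$. Since $\gamma(E;H)=L^2(E;H)$,
\begin{equation}\label{eq:easy}
 \int_EQ(f)\dd\mu\le\|Q\|\,\|f\|_{\gamma(E;X)}^2 .
\end{equation}
The next lemma is a variant of the separation argument behind Maurey's extension theorem \cite{Maurey}.

\begin{lemma}\label{lem:HB}\
\begin{enumerate}[label={\rm(\arabic*)}, leftmargin=*]
\item\label{it:HB1} For $f\in L^2(E;X)$ we have $\|f\|^2_{\gamma(E;X)}\le\tau^2\sup_{\|Q\|\le1}\int_EQ(f)\dd\mu$.
\item\label{it:HB2} Let $\mathcal A\subseteq\cQ(X)$ and $\lambda\ge0$. Suppose that $\sum_jQ_j(x_j)\le\lambda\|(x_j)\|_\gamma^2$ for all finite sequences $(Q_j)$ in $\mathcal A$ and $(x_j)$ in $X$. Then $\mathcal A$ has an upper bound $Q\in\cQ(X)$ with $\|Q\|\le\tau^2\lambda$.
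\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the real span of the functions $[x]:=|\langle x,\cdot\rangle|^2$ on $X^*$, ordered pointwise. For $V=\sum_j[x_j]$ put $\rho(V):=\|(x_j)\|_\gamma^2$. By covariance domination, $\rho$ is well defined and monotone. Let $\mathcal C\ni(0,0)$ be a convex cone of pairs $(V,a)$, with $V$ of this form and $a\le\lambda\rho(V)$. Define
\[
 \varphi(V'):=\inf\Big\{\tau^2\lambda\sum_k\|y_k\|^2-a:\ (V,a)\in\mathcal C,\ V'+V\le\sum_k[y_k]\Big\},\qquad V'\in\mathcal H.
\]
This functional is subadditive and positively homogeneous, and $\varphi<\infty$. By type $2$ we have $\varphi(0)\ge0$, so $\varphi$ is real-valued. The Hahn--Banach theorem gives a linear functional $L\le\varphi$ on $\mathcal H$. Then $0\le L([x])\le\tau^2\lambda\|x\|^2$, and $L(V)\ge a$ for all $(V,a)\in\mathcal C$. The function $Q(x):=L([x])$ is the diagonal of the sesquilinear form obtained by applying the complexification of $L$ to $\langle x,\cdot\rangle\overline{\langle y,\cdot\rangle}$. Hence $Q\in\cQ(X)$.

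For \ref{it:HB2}, let $\mathcal C$ consist of the pairs $(\sum_j[x_j],\sum_jQ_j(x_j))$. For \ref{it:HB1}, we may assume that $f$ is simple, by \eqref{eq:type2}. Take $\lambda=1$ and let $\mathcal C$ be the ray through $(V,\rho(V))$, where $V=\int_E[f]\dd\mu$.
\end{proof}

For a function $t\mapsto Q_t$ with values in $\cQ(X)$, we write $\|Q\|_r$ for the $L^r$-norm of $t\mapsto\|Q_t\|$.

\begin{lemma}\label{lem:duality}
For $\Phi\in L^p(\R;L^2(E;X))$, let $n(\Phi)$ be the supremum of
\[
 \int_\R\int_EQ_t(\Phi(t))\dd\mu\dd t
\]
over all step functions $Q:\R\to\cQ(X)$ with $\|Q\|_r\le1$. Then
\[
 n(\Phi)\le\|\Phi\|^2_{L^p(\R;\gamma(E;X))}\le\tau^2n(\Phi).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:easy} and H\"older's inequality. For a step function $\Phi$, the second follows from Lemma \ref{lem:HB}\ref{it:HB1} on each step and the duality of $L^{p/2}$ and $L^r$. Both sides are squares of continuous seminorms on $L^p(\R;L^2(E;X))$, so the general case follows by density.
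\end{proof}

\begin{lemma}\label{lem:linearise}
Let $m=\sup_\alpha m_\alpha$, where the $m_\alpha\ge0$ are continuous on an open interval $J$. Then $\|m\|_{L^r(J)}$ is the supremum of $\int_Jg(s)m_{\alpha(s)}(s)\dd s$ over all step functions $g\ge0$ with $\|g\|_{p/2}\le1$ and all piecewise constant choices $\alpha(s)$.
\end{lemma}

\begin{proof}
By Lindel\"of's theorem, $m$ is the supremum of countably many $m_\alpha$. By monotone convergence it suffices to treat finitely many. Then $m$ is continuous, and its norm is computed by step functions $g$ with compact support in $J$. On each piece of a fine partition of this support, one $m_\alpha$ is uniformly close to $m$.
\end{proof}

\subsection{The maximal inequality}
For a step function $Q:\R\to\cQ(X)$ define
\[
 Q_s^\delta:=\frac1\delta\int_s^{s+\delta}Q_t\dd t,\qquad
 \cM Q(s):=\inf\big\{\|P\|:\ P\in\cQ(X),\ P\ge Q_s^\delta\text{ for all }\delta>0\big\}.
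\]
Closed balls of $\cQ(X)$ are compact for pointwise convergence. Hence the infimum is attained, and $\cM Q$ is lower semicontinuous. For $X=\C$, this is the one-sided Hardy--Littlewood maximal function.

\begin{definition}
The space $X$ satisfies \emph{condition $(H_r)$} if $\|\cM Q\|_{L^r(\R)}\le C\|Q\|_r$ for all step functions $Q:\R\to\cQ(X)$.
\end{definition}

We also need the predual condition. For $\delta_1,\dots,\delta_n>0$ and $f=(f_j)_{j=1}^n$ in $L^p(\R;X)$, put
\[
 \Phi_{\delta,f}(t):=[(j,u)\mapsto h_{\delta_j}(u)f_j(t-u)],\qquad
 \|f\|_{p,\gamma}:=\big\|s\mapsto\|(f_j(s))\|_\gamma\big\|_{L^p(\R)} .
\]
We say that $X$ satisfies \emph{condition $(C_p)$} if, uniformly in all these data,
\[
 \|\Phi_{\delta,f}\|_{L^p(\R;\gamma(\{1,\dots,n\}\times\R_+;X))}\le C\|f\|_{p,\gamma}.
\]
This condition controls lacunary sums of convolutions, even without random signs.

\begin{lemma}\label{lem:lacunary}
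Assume $(C_p)$. Let $\theta\in[0,\frac12)$ and $w(u):=\min\{u^{-\theta},u^{-1}\}$. If $\kappa_1,\dots,\kappa_n$ are measurable functions on $\R_+$ with $|\kappa_j(u)|\le2^{j/2}w(2^ju)$, then
\[
 \Big\|t\mapsto\Big[u\mapsto\sum_{j=1}^n\kappa_j(u)f_j(t-u)\Big]\Big\|_{L^p(\R;\gamma(\R_+;X))}\lesssim_{\theta,p,X}\|f\|_{p,\gamma}.
\]
\end{lemma}

\begin{proof}
For $m\in\Z$, let $\kappa_{j,m}$ be the restriction of $\kappa_j$ to $[2^{m-j-1},2^{m-j})$. Then $|\kappa_{j,m}|\le c_mh_{2^{m-j}}$, where $c_m:=2^{m/2}w(2^{m-1})$ is summable. For fixed $m$, the functions $\kappa_{j,m}$ have disjoint supports. By covariance domination, the $\gamma$-norm of $\sum_j\kappa_{j,m}f_j(t-\cdot)$ is therefore at most $c_m\|\Phi_{\delta,f}(t)\|_\gamma$, with $\delta_j=2^{m-j}$. Apply $(C_p)$ and sum over $m$.
\end{proof}

\begin{theorem}\label{thm:geometry}
Conditions $(S_p)$, $(H_r)$ and $(C_p)$ are equivalent.
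\end{theorem}

\begin{proof}
For step functions $Q$, Fubini's theorem gives
\begin{equation}\label{eq:identity}
 \int_\R\sum_j\int_0^\infty Q_t\big(h_{\delta_j}(u)f_j(t-u)\big)\dd u\dd t=\int_\R\sum_jQ_s^{\delta_j}(f_j(s))\dd s .
\end{equation}

$(S_p)\Rightarrow(H_r)$: Let $f_1,\dots,f_n$ be step functions. After a translation we may assume that they are supported in $\R_+$. We have $\sum_jQ_t(y_j)=\E\, Q_t(\sum_j\eps_jy_j)$. By \eqref{eq:easy}, H\"older's inequality, $(S_p)$ and the Kahane--Khintchine inequalities, the left-hand side of \eqref{eq:identity} is therefore at most
\[
 \|Q\|_r\,\E\Big\|\sum_j\eps_jN_{\delta_j}f_j\Big\|^2_{L^p(\R_+;\gamma(\R_+;X))}\lesssim\|Q\|_r\|f\|_{p,\gamma}^2 .
\]
Let $m(s)$ be the supremum of the continuous functions $s\mapsto\sum_jQ_s^{\delta_j}(x_j)$, taken over all finite sequences with $\|(x_j)\|_\gamma\le1$. Every integral in Lemma \ref{lem:linearise} has the form of the right-hand side of \eqref{eq:identity} with $\|f\|_{p,\gamma}\le1$: on each piece take $f_j=g^{1/2}x_j$, using new indices for each piece. Thus $\|m\|_r\lesssim\|Q\|_r$. By Lemma \ref{lem:HB}\ref{it:HB2}, $\cM Q\le\tau^2m$.

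$(H_r)\Rightarrow(C_p)$: By \eqref{eq:easy}, $\sum_jQ_s^{\delta_j}(f_j(s))\le\cM Q(s)\|(f_j(s))\|_\gamma^2$. Hence \eqref{eq:identity} is at most $C\|Q\|_r\|f\|^2_{p,\gamma}$, and Lemma \ref{lem:duality} gives $(C_p)$.

$(C_p)\Rightarrow(S_p)$: Let $G=\sum_{j=1}^n\eps_jf_j$ be a step function with values in $\Rad^p(X)$. Then
\[
 B^{1/2}e^{-uB}G(t-u)=\sum_j\eps_j2^{j/2}e^{-2^ju}f_j(t-u).
\]
Apply Lemma \ref{lem:lacunary} for each fixed value of $(\eps_j)$, with $\kappa_j(u)=\eps_j2^{j/2}e^{-2^ju}$ and $\theta=0$. The $\gamma$-Fubini isomorphism \cite[Theorem 9.4.8]{HNVW2} then gives \eqref{eq:SMRgamma} for $B$ and such $G$. Finite sums form a core for $B$, so Theorem \ref{thm:LNVW}\ref{it:Rad} yields $(S_p)$.
\end{proof}

\subsection{Noncommutative \texorpdfstring{$L^q$}{Lq}-spaces}
Let $\mathcal N$ be a von Neumann algebra with a normal semifinite faithful trace, and let $q\in[2,\infty)$. Then $L^q(\mathcal N)$ is a UMD space with type $2$. The noncommutative Khintchine inequality of Lust-Piquard gives
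\begin{equation}\label{eq:ncK}
 \|f\|^2_{\gamma(E;L^q(\mathcal N))}\eqsim_q\Big\|\int_Ef^*f\dd\mu\Big\|_{q/2}+\Big\|\int_Eff^*\dd\mu\Big\|_{q/2};
\end{equation}
see \cite{PX} for these facts. Junge's dual Doob inequality \cite{Junge} states that $\|\sum_i\E_ia_i\|_s\le c_s\|\sum_ia_i\|_s$ for $s\in[1,\infty)$, positive elements $a_i$ and the conditional expectations $\E_i$ of a filtration. The passage from martingales to interval averages below is in the spirit of Mei \cite{Mei}.

\begin{corollary}\label{cor:nc}
For $q\in[2,\infty)$ and $p\in(2,\infty)$, the space $L^q(\mathcal N)$ satisfies $(S_p)$. In particular, so does the Schatten class $\mathcal C^q$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:LNVW}\ref{it:extrap} and \ref{thm:geometry}, it suffices to check $(C_q)$. By \eqref{eq:ncK} this reduces to
\[
 \Big\|t\mapsto\sum_j\frac1{\delta_j}\int_{t-\delta_j}^ta_j(s)\dd s\Big\|_{L^{q/2}(\R;L^{q/2}(\mathcal N))}\lesssim_q\Big\|\sum_ja_j\Big\|_{L^{q/2}(\R;L^{q/2}(\mathcal N))}
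\]
for positive step functions $a_j$. Choose $k_j\in\Z$ with $2^{k_j-2}<\delta_j\le2^{k_j-1}$, and put $k:=\max_jk_j$. For $y\in[0,2^k)$, let $\E_i^y$ be the operator that averages over the intervals $y+2^i[m,m+1)$, $m\in\Z$. If $0<t-s<\delta_j$, then $s$ and $t$ lie in the same such interval of length $2^{k_j}$ for at least half of all $y$. Therefore
\[
 \frac1{\delta_j}\int_{t-\delta_j}^ta_j(s)\dd s\le\frac8{2^k}\int_0^{2^k}(\E^y_{k_j}a_j)(t)\dd y .
\]
Sum over $j$ and group the terms with equal $k_j$. The estimate follows from Minkowski's inequality and Junge's inequality in $L^\infty(\R)\overline\otimes\mathcal N$.
\end{proof}

\section{Characterisations of stochastic maximal regularity}\label{sec:char}

We begin with a deterministic reformulation that is valid in every UMD space with type $2$. Under condition $(S_p)$ we then characterise \eqref{eq:SMR} and \eqref{eq:mixed}. The last subsection shows that this condition is necessary for both results.

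\subsection{The Lyapunov equation}
For a step function $Q:I\to\cQ(X)$, $s\in[0,T)$ and $x\in\Dom(A)$, put
\[
 P_s(x):=\int_s^TQ_t(K(t-s)x)\dd t,\qquad\|P_s\|:=\sup\{P_s(x):x\in\Dom(A),\ \|x\|\le1\}.
\]
The function $s\mapsto P_s(x)$ is continuous. Formally, $P$ solves the backward Lyapunov equation
\[
 -P'+A^*P+PA=(A^{1/2})^*QA^{1/2},\qquad P_T=0 .
\]
The next result plays, for general operators, the role that $2$-concavification plays for multiplication operators in \cite[Proposition 3.6]{LNVW}.

\begin{proposition}\label{prop:Lyap}
The operator $A$ has stochastic maximal $L^p$-regularity on $I$ if and only if $\|P\|_r\le C\|Q\|_r$ for all step functions $Q:I\to\cQ(X)$.
\end{proposition}

\begin{proof}
For a step function $G:I\to\Dom(A)$, Fubini's theorem gives
\[
 \int_I\int_0^tQ_t\big(K(t-s)G(s)\big)\dd s\dd t=\int_IP_s(G(s))\dd s .
\]
Apply Lemma \ref{lem:duality} on bounded $t$-intervals. It shows that \eqref{eq:SMRgamma} holds if and only if this expression is bounded for $\|Q\|_r\le1$ and $\|G\|_p\le1$. By Lemma \ref{lem:linearise}, its supremum over $G$ equals $\|P\|_r$.
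\end{proof}

At the endpoint $p=2$ this criterion is explicit.

\begin{corollary}\label{cor:p2}
The operator $A$ has stochastic maximal $L^2$-regularity on $I$ if and only if $\int_I\|K(t)x\|^2\dd t\le C\|x\|^2$ for all $x\in X$.
\end{corollary}

\begin{proof}
Here $r=\infty$, and sufficiency is clear. Conversely, let $x\in\Dom(A)$. By continuity, $P_0(x)\le C\|Q\|_\infty\|x\|^2$. Take $Q_t=|\langle\cdot,x_t^*\rangle|^2$, where $x_t^*$ is a step function of norm at most one that nearly norms $K(t)x$ on a given compact subinterval. This proves the estimate on $\Dom(A)$, and Fatou's lemma extends it to $X$.
\end{proof}

\subsection{Square function estimates}
The necessity in the following theorem is due to Agresti and Veraar \cite[Lemma 4.2]{AV19} and does not use $(S_p)$. The idea of iterating \eqref{eq:SFE} to reach higher powers of $A$ comes from Le Merdy \cite{LeMerdy}, who used it on $L^q$-spaces for a different purpose.

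\begin{theorem}\label{thm:SFE}
Let $X$ satisfy $(S_p)$, and let $I=(0,T)$ or $I=\R_+$. The following assertions are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}, leftmargin=*]
\item\label{it:SFE1} $A$ has stochastic maximal $L^p$-regularity on $I$;
\item\label{it:SFE2} $A$ satisfies the square function estimate \eqref{eq:SFE} on $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:SFE1}$\Rightarrow$\ref{it:SFE2}: Let $R\le T$ be finite and $Q^0\in\cQ(X)$. Apply Proposition \ref{prop:Lyap} to $Q=\1_{(0,R)}Q^0$ and consider only $s<R/2$. This gives
\[
 \int_0^{R/2}Q^0(K(u)x)\dd u\le2^{1/r}C\|Q^0\|\,\|x\|^2,
\]
first for $x\in\Dom(A)$ and then for all $x\in X$. If $T=\infty$, let $R\to\infty$. If $T<\infty$, use that $K$ is bounded on $(T/2,T)$. Lemma \ref{lem:HB}\ref{it:HB1} now gives \eqref{eq:SFE}.

\ref{it:SFE2}$\Rightarrow$\ref{it:SFE1}: Put $L(v):=A^{3/2}S(v)$. The proof has three steps.

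\smallskip
\emph{Step 1: Iteration.} For $Q\in\cQ(X)$, let $\Lambda Q(x):=\int_IQ(K(u)x)\dd u$. By \eqref{eq:easy} and \eqref{eq:SFE}, $\Lambda$ maps $\cQ(X)$ into itself and $\|\Lambda Q\|\le M^2\|Q\|$. We have $K(u_1)K(u_2)K(u_3)=L(u_1+u_2+u_3)$, and the threefold convolution of $\1_I$ equals $v^2/2$ on $I$. Hence
\begin{equation}\label{eq:iterate}
 \int_Iv^2Q(L(v)x)\dd v\le2\Lambda^3Q(x)\le2M^6\|Q\|\,\|x\|^2 .
\end{equation}

\emph{Step 2: A pointwise bound.} Let $Q:I\to\cQ(X)$ be a step function, extended by zero. Fix $s\in I$, and choose $Q^*\ge Q_s^\delta$ for all $\delta>0$ with $\|Q^*\|=\cM Q(s)$. Integration by parts gives
\begin{equation}\label{eq:Hardy}
 \int_0^vu^{-1/2}Q_{s+u}(y)\dd u\le2v^{1/2}Q^*(y),\qquad v>0,\ y\in X.
\end{equation}
For $u\in I$ we have $K(u)x=K(T)x+\int_u^TL(v)x\dd v$. Here and below, the terms containing $K(T)$ are absent if $T=\infty$. Since $\int_u^\infty v^{-3/2}\dd v=2u^{-1/2}$, the Cauchy--Schwarz inequality yields
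\[
 Q_{s+u}(K(u)x)\le2Q_{s+u}(K(T)x)+4u^{-1/2}\int_u^Tv^{3/2}Q_{s+u}(L(v)x)\dd v .
\]
Integrate over $u\in I$ and change the order of integration. By \eqref{eq:Hardy} and \eqref{eq:iterate},
\begin{align*}
 P_s(x)&\le2TQ^*(K(T)x)+8\int_Iv^2Q^*(L(v)x)\dd v\\
 &\le\Big(2\sup_{t>0}t\|K(t)\|^2+16M^6\Big)\cM Q(s)\|x\|^2 .
\end{align*}
The supremum is finite because the semigroup is bounded analytic.

\smallskip
\emph{Step 3: Conclusion.} By Theorem \ref{thm:geometry}, $\|P\|_r\lesssim\|\cM Q\|_r\lesssim\|Q\|_r$. Now apply Proposition \ref{prop:Lyap}.
\end{proof}

On $L^q$ with $q\in[2,\infty)$, the operator $A$ thus has stochastic maximal $L^p$-regularity on $\R_+$, for one and then for all $p\in(2,\infty)$, if and only if
\[
 \Big\|\Big(\int_0^\infty|A^{1/2}e^{-tA}x|^2\dd t\Big)^{1/2}\Big\|_{q}\lesssim\|x\|_q .
\]

\subsection{The complex interpolation scale}
Put $X_0:=X$, $X_1:=\Dom(A)$ and $X_\theta:=[X_0,X_1]_\theta$. The space $X_1$ is isomorphic to $X$. We write $\|\cdot\|_{\gamma,k}$ for the norm of a Gaussian sum in $X_k$.

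The following lemma is a finite version of the embedding of complex into Gaussian interpolation spaces under type $2$; cf.\ Su\'arez and Weis \cite{SW}. The periodisation in its proof is due to Cwikel \cite{Cwikel}.

\begin{lemma}\label{lem:decomp}
Every $z\in X_1$ is a finite sum $z=\sum_{j=1}^nz_j$ of elements of $X_1$ with
\[
 \|(2^{j/2}z_j)\|_{\gamma,0}+\|(2^{-j/2}z_j)\|_{\gamma,1}\le C\|z\|_{X_{1/2}},
\]
where $C$ is independent of $z$.
\end{lemma}

\begin{proof}
Assume $\|z\|_{X_{1/2}}=1$. Choose an admissible function $f$ on the strip $0\le\operatorname{Re}\zeta\le1$ with $f(\frac12)=z$ and $\|f(k+it)\|_{X_k}\le2$ for $k=0,1$. With $b:=2\pi/\log2$, put
\[
 \phi(\zeta):=e^{(\zeta-1/2)^2}\frac{2^{\zeta-1/2}-1}{(\zeta-\frac12)\log2},\qquad
 g(\zeta):=\sum_{m\in\Z}(\phi f)(\zeta+imb).
\]
Then $g$ is $ib$-periodic, $g(\frac12)=z$ and $\|g(k+it)\|_{X_k}\lesssim1$. By Cauchy's theorem,
\[
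 y_j:=\frac1b\int_0^b2^{j(\sigma+it-1/2)}g(\sigma+it)\dd t,\qquad j\in\Z,
\]
does not depend on $\sigma\in[0,1]$. Thus $2^{j/2}y_j$ and $2^{-j/2}y_j$ are the Fourier coefficients of $t\mapsto g(it)$ and $t\mapsto g(1+it)$, respectively. By \eqref{eq:type2}, for every finite set of indices,
\[
 \|(2^{j/2}y_j)\|_{\gamma,0}+\|(2^{-j/2}y_j)\|_{\gamma,1}\lesssim1 .
\]
In particular, $\|y_j\|_{X_0}\lesssim2^{-j/2}$ and $\|y_j\|_{X_1}\lesssim2^{j/2}$. So $\sum_jy_j$ converges absolutely in $X_0$, and its sum is $g(\frac12)=z$.

Put $z_1:=\sum_{j\le1}y_j$, $z_j:=y_j$ for $1<j<n$, and $z_n:=\sum_{j\ge n}y_j$. Then $\|z_1\|_{X_1}\lesssim1$ and $\|z_n\|_{X_0}\lesssim2^{-n/2}$. Moreover, $\|z_n\|_{X_1}\lesssim\|z\|_{X_1}+2^{n/2}$, since $z_n=z-\sum_{j<n}y_j$. The assertion follows for large $n$.
\end{proof}

Portal and Veraar \cite{PV} reduce \eqref{eq:mixed} to deterministic maximal regularity by subtracting the solution of an auxiliary stochastic equation. This requires a reference operator with domain $X_1$ for which the stochastic estimate is already known. We use the same subtraction, but build the auxiliary process from Lemma \ref{lem:decomp} and scalar kernels, so that no reference operator is needed.

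\begin{theorem}\label{thm:mixed}
Let $X$ satisfy $(S_p)$, and let $I=(0,T)$ be bounded. The following assertions are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}, leftmargin=*]
\item\label{it:m1} the estimate \eqref{eq:mixed} holds for all $F$ and $G$;
\item\label{it:m2} $A$ has maximal $L^p$-regularity on $I$;
\item\label{it:m3} $1+A$ is $R$-sectorial of angle $<\pi/2$.
\end{enumerate}
In this case, for every $\theta\in[0,\frac12)$,
\begin{equation}\label{eq:time}
 \|U\|_{L^p(\Omega;H^{\theta,p}(I;X_{1-\theta}))}\lesssim\|F\|_{L^p(\Omega\times I;X)}+\|G\|_{L^p(\Omega\times I;X_{1/2})}.
\end{equation}
\end{theorem}

\begin{proof}
The equivalence of \ref{it:m2} and \ref{it:m3} is Weis' theorem. Taking $G=0$ shows that \ref{it:m1} implies \ref{it:m2}. We assume \ref{it:m2} and prove \eqref{eq:time}, which for $\theta=0$ is \ref{it:m1}.

By density, we may assume that $G$ is an adapted step process taking finitely many values in $X_1$. We extend it by zero and normalise $\|G\|_{L^p(\Omega\times I;X_{1/2})}\le1$. Applying Lemma \ref{lem:decomp} to each value gives adapted step processes $G_j$ with $G=\sum_{j=1}^nG_j$. Put
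\[
 V_j(t):=\int_0^te^{-2^j(t-s)}G_j(s)\dd W(s),\qquad V:=\sum_jV_j,\qquad R:=\sum_j2^jV_j .
\]
Then $\dd V=-R\dd t+G\dd W$ and $V(0)=0$.

\smallskip
\emph{Step 1: Scalar kernels.} For $\theta\in[0,\frac12)$, let
\[
 \kappa(u):=\frac1{\Gamma(1-\theta)}\Big(u^{-\theta}-\int_0^u(u-v)^{-\theta}e^{-v}\dd v\Big),\qquad u>0.
\]
This function is $O(u^{-\theta})$ at zero and $O(u^{-1-\theta})$ at infinity. Its Laplace transform is $\lambda^\theta/(1+\lambda)$. With $\mu_j:=2^j-1$, put $\kappa_j^\theta(u):=e^{-u}\mu_j^\theta\kappa(\mu_ju)$. Its Laplace transform is $(1+\lambda)^\theta/(2^j+\lambda)$. With $w$ as in Lemma \ref{lem:lacunary},
\[
 |\kappa_j^\theta(u)|\lesssim_\theta2^{j\theta}w(2^ju),\qquad j\ge1 .
\]

\emph{Step 2: Estimates for $V$ and $R$.} For $\zeta\in\C$, define
\[
 Z_\theta(\zeta)(t):=\sum_j2^{j(\zeta-\theta)}\int_0^t\kappa_j^\theta(t-s)G_j(s)\dd W(s).
\]
By Theorem \ref{thm:geometry}, both $X_0$ and $X_1$ satisfy $(C_p)$. We use the It\^o isomorphism and then Lemma \ref{lem:lacunary}, pointwise on $\Omega$. On the line $\operatorname{Re}\zeta=0$ we work in $X_1$ with $f_j=2^{-j/2}G_j$. On the line $\operatorname{Re}\zeta=1$ we work in $X_0$ with $f_j=2^{j/2}G_j$. In both cases the remaining kernels are $O(2^{j/2}w(2^ju))$. By Lemma \ref{lem:decomp},
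\[
 \|Z_\theta(iy)\|_{L^p(\Omega\times\R_+;X_1)}+\|Z_\theta(1+iy)\|_{L^p(\Omega\times\R_+;X_0)}\lesssim1,\qquad y\in\R .
\]
Since $Z_0(0)=V$ and $Z_0(1)=R$, this bounds $V$ in $L^p(\Omega\times\R_+;X_1)$ and $R$ in $L^p(\Omega\times\R_+;X_0)$.

For $\theta>0$, complex interpolation bounds $Z_\theta(\theta)$ in $L^p(\Omega\times\R_+;X_{1-\theta})$. The stochastic Fubini theorem gives $V=(1+\partial_t)^{-\theta}Z_\theta(\theta)$, where both processes are extended by zero to $t<0$. The space $X_{1-\theta}$ is UMD, so the Mikhlin multiplier theorem bounds $V$ in $L^p(\Omega;H^{\theta,p}(\R;X_{1-\theta}))$.

\smallskip
\emph{Step 3: Conclusion.} Let $Y$ be the pathwise solution of
\[
 Y'+AY=F+R-AV,\qquad Y(0)=0 .
\]
Then $V+Y$ is a strong solution of \eqref{eq:SEE}, so $U=V+Y$. By \ref{it:m2} and Step 2, the norm of $Y$ in $L^p(\Omega;W^{1,p}(I;X_0)\cap L^p(I;X_1))$ is $\lesssim1+\|F\|_{L^p(\Omega\times I;X)}$. Finally, $W^{1,p}(I;X_0)\cap L^p(I;X_1)$ embeds into $H^{\theta,p}(I;X_{1-\theta})$. This follows by extension to $\R$ and complex interpolation of Bessel potential spaces \cite[Section 5.6]{HNVW1}.
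\end{proof}

\subsection{Necessity of condition \texorpdfstring{$(S_p)$}{(Sp)}}
The preceding results combine as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a UMD space with type $2$, let $p\in[2,\infty)$ and $1/r+2/p=1$, and let $I=(0,T)$ be bounded. The following assertions are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}, leftmargin=*]
\item\label{it:main1} $X$ satisfies $(S_p)$;
\item\label{it:main2} $X$ satisfies $(H_r)$;
\item\label{it:main3} on every closed subspace of $L^p(0,1;X)$, the square function estimate on $I$ is equivalent to stochastic maximal $L^p$-regularity on $I$;
\item\label{it:main4} on every closed subspace of $L^p(0,1;X)$, maximal $L^p$-regularity on $I$ is equivalent to \eqref{eq:mixed}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:geometry} gives \ref{it:main1}$\Leftrightarrow$\ref{it:main2}. Theorems \ref{thm:SFE} and \ref{thm:mixed} show that \ref{it:main1} implies \ref{it:main3} and \ref{it:main4}.

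For the converses, consider $B$ on the UMD space $\Rad^p(X)$. It is invertible and has a bounded $H^\infty$-calculus of angle $0$. Therefore it satisfies \eqref{eq:SFE} and is $R$-sectorial of angle $0$ \cite[Sections 10.3 and 10.4]{HNVW2}. Also, $[\Rad^p(X),\Dom(B)]_{1/2}=\Dom(B^{1/2})$ \cite[Section 15.3]{HNVW3}. Under \ref{it:main3}, $B$ has stochastic maximal $L^p$-regularity. The same follows under \ref{it:main4}, by applying \eqref{eq:mixed} to $B^{-1/2}G$. Theorem \ref{thm:LNVW}\ref{it:Rad} gives \ref{it:main1}.
\end{proof}

\section{Endpoint cases and counterexamples}\label{sec:examples}

We first complete the classification for the Laplacian. We then give two Schauder multipliers: one with stochastic but without deterministic maximal regularity, and one on $\ell^1$ that is $R$-sectorial but has no maximal regularity.

\subsection{The Laplacian}
In \cite[Remark 4.16]{LNVW} it is left open whether $(S_p)$ suffices for the Laplacian when exactly one of $p$ and $q$ equals $2$. In general it does not. That stochastic maximal $L^2$-regularity can fail on $L^q$ for $q>2$ was already seen in \cite{NVW-SMR}.

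\begin{theorem}\label{thm:Laplace}
Let $p,q\in[2,\infty)$. The operator $A=-\Delta$ on $L^q(\R^d;X)$ has stochastic maximal $L^p$-regularity on $I$ if and only if one of the following conditions holds:
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=*]
\item $p,q>2$ and $X$ satisfies $(S_p)$;
\item $q=2$ and $X$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $p,q>2$ is Theorem \ref{thm:LNVW}\ref{it:Lap}. Under (ii), $L^2(\R^d;X)$ satisfies $(S_p)$ and Plancherel's theorem gives \eqref{eq:SFE}, so Theorem \ref{thm:SFE} applies. It remains to show that stochastic maximal $L^p$-regularity with $\min\{p,q\}=2$ forces (ii). By restriction we may assume $T<\infty$.

\smallskip
\emph{Step 1: An $L^2$-estimate in time.} We claim that
\begin{equation}\label{eq:admissible}
 \int_0^{T/2}\|K(t)f\|^2\dd t\lesssim\|f\|^2,\qquad f\in\Dom(A).
\end{equation}
For $p=2$ this follows from Corollary \ref{cor:p2}. Let $q=2$. Divide $I$ into equal intervals $J_1,\dots,J_N$, and put $G(s):=f(\cdot-m\xi)$ for $s\in J_m$, where $\xi\in\R^d$. Then $\|G(s)\|=\|f\|$. Let
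\[
 y_m(t):=|J_m|^{-1/2}\int_{J_m\cap(0,t)}K(t-s)f\dd s .
\]
Testing against the orthonormal functions $|J_m|^{-1/2}\1_{J_m}$ gives
\[
 \|K(t-\cdot)G\|^2_{\gamma(0,t;L^2(\R^d;X))}\ge\E\Big\|\sum_m\gamma_my_m(t)(\cdot-m\xi)\Big\|^2 .
\]
As $|\xi|\to\infty$, the right-hand side tends to $\sum_m\|y_m(t)\|^2$. As $N\to\infty$, this sum tends to $\int_0^t\|K(u)f\|^2\dd u$. Now \eqref{eq:SMRgamma} and Fatou's lemma give \eqref{eq:admissible}.

\smallskip
\emph{Step 2: Separating the frequencies.} Consider finitely many $j\ge1$ with $4^{-j}\le T/2$. Let $f_j$ be scalar Schwartz functions such that $\|f_j\|_q=1$ and $\|K(t)f_j\|_q\ge c2^j$ for $t\in[4^{-j-1},4^{-j}]$. Apply \eqref{eq:admissible} to $\sum_j\eps_jf_jx_j$ and take expectations. The $L^2$-norm of a Rademacher sum dominates the norm of each term, so
\[
 \sum_j\|x_j\|^2\lesssim_c\E\Big\|\sum_j\eps_jf_jx_j\Big\|^2_{L^q(\R^d;X)} .
\]
If $q>2$, fix $\phi$ with $\|\phi\|_q=1$. Let the $f_j$ be widely separated translates of $2^{jd/q}\phi(2^j\cdot)$, and let the $x_j$ be unit vectors. With $N$ terms we obtain $N\lesssim N^{2/q}$, which is impossible.

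If $q=2$, take $f_j(y)=e^{i2^jy_1}\phi(y)$, where $\|\phi\|_2=1$ and $\widehat\phi$ is supported in the unit ball. The right-hand side then equals $\E\|\sum_j\eps_jx_j\|^2$. Thus $X$ has cotype $2$, and Kwapie\'n's theorem \cite[Theorem 7.3.1]{HNVW2} gives (ii).
\end{proof}

The space $\ell^2(\ell^4)$ of \cite{NVW-Rbounded,LNVW} is therefore one instance of a general obstruction.

\begin{corollary}
The space $\ell^2(X)$ satisfies $(S_p)$ if and only if $X$ is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
Finitely many simple functions in $L^2(\R;X)$ lie in an isometric copy of some $\ell^2_n(X)$. Hence $(S_p)$ passes from $\ell^2(X)$ to $L^2(\R;X)$. On this space $-\Delta$ has a bounded $H^\infty$-calculus of angle $0$ \cite[Theorem 10.2.25]{HNVW2}, so it satisfies \eqref{eq:SFE}. Apply Theorems \ref{thm:SFE} and \ref{thm:Laplace}. The converse is Theorem \ref{thm:LNVW}\ref{it:extrap}.
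\end{proof}

\subsection{A Schauder multiplier on \texorpdfstring{$L^q$}{Lq}}
For every Schauder basis $(b_n)$, the multiplier $Ab_n=2^nb_n$ is invertible and sectorial of angle $0$; see \cite[Section 10.2]{HNVW2}. On Hilbert spaces, where sectorial operators are $R$-sectorial, such multipliers can fail \eqref{eq:SFE} \cite{LeMerdyWeiss}. The next example goes in the opposite direction. It combines the weighted trigonometric basis used in \cite{LeMerdyWeiss} with the method of Kalton and Lancien \cite{KL}.

\begin{proposition}\label{prop:noMR}
Let $q\in(2,\infty)$. There is an invertible sectorial operator of angle $0$ on $L^q(0,1)$ that has stochastic maximal $L^p$-regularity on $\R_+$ for all $p\in[2,\infty)$, but is not $R$-sectorial. In particular, it does not have deterministic maximal regularity.
\end{proposition}

\begin{proof}
Let $H:=L^2((-\pi,\pi),|t|^{-1/2}\dd t)$ and $e_k(t):=e^{ikt}$. The weight is bounded below, so $\sum_k|a_k|^2\lesssim\|\sum_ka_ke_k\|_H^2$. It is an $A_2$-weight, so the Fourier partial sum projections are uniformly bounded on $H$. A sum of $N$ consecutive $e_k$ has norm $\eqsim N^{3/4}$.

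Let $H_j$ be the span of $e_1,\dots,e_{2^{j+1}}$, and let $f_j$ be the normalised sum of these vectors. Its coefficients are $\eqsim2^{-3j/4}$. Write $f_j=f_j'+f_j''$, where $f_j'$ contains the first $2^j$ terms. Both halves have norm $\eqsim1$. Applying the partial sum projection to $f_j'-\alpha f_j=(1-\alpha)f_j'-\alpha f_j''$ shows that $\operatorname{dist}(f_j',\C f_j)\gtrsim1$.

Let $X$ consist of the sequences $x=(\alpha_jf_j+y_j)_{j\ge1}$, with $y_j\in H_j\ominus\C f_j$, for which
\[
 \|x\|:=\|(\alpha_j)\|_{\ell^q}+\Big(\sum_j\|y_j\|_H^2\Big)^{1/2}<\infty .
\]
Listing the trigonometric bases of $H_1,H_2,\dots$ one after another gives a bounded Schauder basis $(b_n)$ of $X$. The coefficients $a_n$ of $x$ satisfy
\[
 \sum_n|a_n|^2\lesssim\sum_j2^{-j/2}|\alpha_j|^2+\sum_j\|y_j\|_H^2\lesssim\|x\|^2 .
\]
For the multiplier $Ab_n=2^nb_n$, the triangle inequality and Schur's test give
\begin{equation}\label{eq:example}
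 \int_0^\infty\|K(t)x\|^2\dd t\lesssim\sum_{m,n}|a_m||a_n|\frac{2^{(m+n)/2}}{2^m+2^n}\lesssim\|x\|^2 .
\end{equation}

Let $n_j$ be the index of the last basis vector occurring in $f_j'$, and put $T_j:=2^{n_j}(2^{n_j}+A)^{-1}$. The sums $\sum_n|(1+2^{n-n_j})^{-1}-\1_{\{n\le n_j\}}|$ are bounded in $j$. Hence $T_jf_j\in H_j$ and $\|T_jf_j-f_j'\|\lesssim2^{-3j/4}$. For large $J$ it follows that
\[
 \Big\|\sum_{j\le J}\eps_jT_jf_j\Big\|\gtrsim J^{1/2},\qquad\Big\|\sum_{j\le J}\eps_jf_j\Big\|=J^{1/q}.
\]
Thus $A$ is not $R$-sectorial.

The space $X\simeq\ell^q\oplus\ell^2$ is isomorphic to a complemented subspace of $L^q(0,1)$. Extend $A$ by the identity on a complement. The estimate \eqref{eq:example} persists. Corollary \ref{cor:p2} gives the case $p=2$, while \eqref{eq:type2} and Theorem \ref{thm:SFE} give the case $p>2$.
\end{proof}

\subsection{A counterexample on \texorpdfstring{$\ell^1$}{l1}}\label{ss:l1}
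In \cite[Section 3]{LNVW}, $R$-sectorial operators without maximal regularity are constructed on mixed-norm spaces, and the existence of such examples on $\ell^1$ or $L^1$ is left open. We construct one from a depth-first ordering of Lindenstrauss' tree basis \cite{Lind}. We make no claim about its adjoint.

\begin{theorem}\label{thm:l1}
On each of $\ell^1$ and $L^1(0,1)$ there is an invertible, densely defined, $R$-sectorial operator of angle $0$ that does not have maximal $L^p$-regularity on $I$, for any $p\in[1,\infty]$ and any $I$.
\end{theorem}

\begin{proof}
Let $\mathcal T_l$ be the tree of words of length at most $l$ in four letters, with root $o$. Let $n(v)$ be the position of $v$ in the lexicographic order. Then $v$ and its descendants form an interval that starts at $v$. In $\ell^1(\mathcal T_l)$, consider the basis
\[
 b_v:=e_v-\frac14\sum_{u\text{ child of }v}e_u .
\]
We have $e_v=\sum_w4^{|v|-|w|}b_w$, where $w$ runs over $v$ and its descendants. For $n\ge0$, let $\Pi_n$ be the basis projection onto $\operatorname{span}\{b_v:n(v)>n\}$.

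\smallskip
\emph{Step 1: The projections are $R$-bounded.} If $n(v)>n$, then $\Pi_ne_v=e_v$. Otherwise $\Pi_ne_v=\frac14\sum_u\Pi_ne_u$, with $u$ running over the children of $v$. At most one child has a subtree meeting both sides of $n$. For the others, $\Pi_ne_u$ is $0$ or $e_u$. By induction, $\Pi_ne_v$ is supported on the subtree of $v$. At each distance $d\ge0$ below $v$ it has at most four non-zero coordinates, all equal to $4^{-d}$.

Put $\lambda_v(u):=8^{-d}$ if $u$ lies at distance $d$ below $v$. Summing over the subtree of $v$, we get
\[
 \sum_u\lambda_v(u)\le2,\qquad\sum_u\frac{|(\Pi_ne_v)(u)|^2}{\lambda_v(u)}\le\sum_{d\ge0}4\cdot2^{-d}=8 .
\]
The Minkowski and Cauchy--Schwarz inequalities now give
\[
 \Big\|\Big(\sum_j|\Pi_{n_j}x_j|^2\Big)^{1/2}\Big\|_1\le\sum_v\Big\|\Big(\sum_j|x_j(v)|^2|\Pi_{n_j}e_v|^2\Big)^{1/2}\Big\|_1\le4\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|_1 .
\]
By Khintchine's inequality, $\{\Pi_n:n\ge0\}$ is $R$-bounded, uniformly in $l$.

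\smallskip
\emph{Step 2: The operator.} Let $A_lb_v:=2^{n(v)}b_v$ and $S_l(t):=e^{-tA_l}$. Summation by parts gives
\[
 \varphi(A_l)=\varphi(2)\Pi_0+\sum_{n\ge1}\big(\varphi(2^{n+1})-\varphi(2^n)\big)\Pi_n .
\]
$R$-bounds pass to absolutely convex hulls. So functions that are uniformly bounded and have uniformly bounded variation on $[2,\infty)$ give an $R$-bounded family, uniformly in $l$. This applies to $s\mapsto\lambda/(\lambda-s)$ for $\lambda$ outside any fixed sector around $\R_+$. The same formula gives $\|A_l^{-1}\|\lesssim1$ and $\|A_lS_l(t)\|\lesssim t^{-1}e^{-t}$.

Let $A$ be the direct sum of countably many copies of each $A_l$. It acts on the $\ell^1$-sum of the underlying spaces, which is $\ell^1$. It is densely defined and invertible. Computing $R$-bounds with first moments and summing over the copies shows that it is $R$-sectorial of angle $0$.

\smallskip
\emph{Step 3: Failure of maximal regularity.} If $u$ is a child of $w$, then
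\[
 (S_l(t)e_o)(u)=4^{-|u|}\big(e^{-2^{n(u)}t}-e^{-2^{n(w)}t}\big).
\]
This function vanishes at $0$ and at $\infty$. Since $n(u)>n(w)$, its modulus at $t=2^{-n(w)}\log2$ is at least $4^{-|u|}/4$. Summing the total variations over $u$ gives $\int_0^\infty\|A_lS_l(t)e_o\|\dd t\ge l/2$. By Step 2, for finite $T$,
\[
 \int_0^{T/2}\|A_lS_l(t)e_o\|\dd t\ge l/2-C_T .
\]
Divide $(0,T)$ into equal intervals $J_1,\dots,J_N$. For $s\in J_m$, let $f(s)$ be the vector $e_o$ in the $m$th copy of $\ell^1(\mathcal T_l)$. Then $\|f(s)\|=1$, while
\[
 \|A(S*f)(t)\|=\sum_m\Big\|\int_{J_m\cap(0,t)}A_lS_l(t-s)e_o\dd s\Big\|\xrightarrow[N\to\infty]{}\int_0^t\|A_lS_l(s)e_o\|\dd s .
\]
For $t>T/2$ the limit is at least $l/2-C_T$, and $l$ is arbitrary. By Fatou's lemma, $A$ does not have maximal $L^p$-regularity on $(0,T)$, and hence not on $\R_+$ either.

Finally, $L^1(0,1)$ contains a complemented copy of $\ell^1$. Extending $A$ by the identity on a complement gives the example on $L^1(0,1)$.
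\end{proof}

\end{document}
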